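\documentclass[12pt]{amsart}
\usepackage{latexsym,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\FC}{FC}

\begin{document}

\begin{abstract}
On a discrete group of polynomial growth, an invertible
convolution-dominated matrix is known to have a convolution-dominated
inverse. We prove an explicit bound for this inverse and show that its
form is optimal. The bound iterates the tail function of the matrix $c$
times, where $c$ is the nilpotency class of the group up to finite index,
and no smaller number of iterations suffices. For logarithmic decay the
best bound is a tower of exponentials of height exactly $c$. For
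polynomial decay we give a formula for the best exponent and evaluate it
on the Heisenberg groups. More generally, on every discrete group that
satisfies Wiener's Lemma, the number of iterations needed is an ordinal,
namely the first stage at which the upper FC-central series reaches
finite index.
\end{abstract}

\title[Inverses of Convolution-Dominated Operators]{Optimal Bounds for the
Inverse of a Convolution-Dominated Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

How large can the inverse of a matrix with summable diagonals be? A matrix
$A$ indexed by a discrete group $G$ is called convolution-dominated if
$|A(x,y)|\le a(xy^{-1})$ for some $a\in\ell^1(G)$. Wiener's Lemma for this
class says that if $A$ is invertible on $\ell^2(G)$, then $A^{-1}$ is
dominated by some $b\in\ell^1(G)$. To use this in an error estimate, one
has to know the size of $b$.

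The existence of $b$ is by now well understood. For $\ZZ^d$ it was proved
in~\cite{Bas90,GKW}. Fendler, Gr\"ochenig, and Leinert~\cite{FGL} proved it
for groups of polynomial growth, and more generally for amenable, rigidly
symmetric groups. By recent theorems of Omland~\cite{Om} and
Jaur\'e~\cite{Ja}, it holds precisely for the FC-hypercentral groups.
Jaur\'e also obtains uniformity over matrices with a fixed majorant $a$.
These results on non-Abelian groups do not give the size of $\|b\|_1$ in
terms of the decay of $a$.

Such an estimate cannot involve only $\|a\|_1$ and the operator norm
$\|A^{-1}\|$, as Nikolski~\cite{Nik} showed for $G=\ZZ$. For $\ZZ^d$ there
are explicit bounds in terms of the tails of $a$, due to
Baskakov~\cite{Bas97}, and bounds in weighted norms~\cite{ENZ,GK}. For
convolution operators on groups of polynomial growth and polynomial
weights, Samei and Shepelska~\cite{SS} gave a bound that is exponential in
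a power of $\|A^{-1}\|$. Shin and Sun~\cite{ShS} found polynomial bounds on
graphs of polynomial growth, for the smaller algebras defined by radially
decreasing majorants. Their exponents depend on the index set only through
its growth.

We show that for convolution-dominated matrices the decisive invariant is
the nilpotency class. Let $G$ be an infinite, finitely generated group of
polynomial growth, with word length $|\cdot|$ and balls
$B_r=\{g:|g|\le r\}$. By the theorems of Gromov and
Bass--Guivarc'h~\cite{Gr,Bass}, $G$ has a nilpotent subgroup of finite
index, and $\#B_r\asymp r^D$ for some integer $D$. Let $c$ be the least
nilpotency class of such a subgroup. We measure the decay of
$a\in\ell^1(G)$ by the tail function
\[
 r_a(t)=\min\Big\{R\in\NN:\ \sum_{|g|>R}|a(g)|\le 1/t\Big\},
 \qquad \NN=\{1,2,\dots\}.
\]
The main result is the following optimal quantitative form
of~\cite[Theorem~1]{FGL}.

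\begin{thm}\label{main}
Let $G$, $D$, and $c$ be as above. There is a constant $C$, depending only
on $G$ and its word length, with the following property.

(a) Assume that $|A(x,y)|\le a(xy^{-1})$ with $\|a\|_1\le1$, and that $A$ is
invertible on $\ell^2(G)$ with $\|A^{-1}\|\le\kappa$. Set
\[
 t_0=C\kappa,\qquad t_{j+1}=C\big(t_j\,r_a(t_j)\big)^{2D+1}.
\]
Then $|A^{-1}(x,y)|\le b(xy^{-1})$ for some $b$ with $\|b\|_1\le t_c$.

(b) No bound can be obtained from fewer than $c$ values of $r_a$, however
they are chosen. Precisely, let $\kappa\ge40$, let
$\phi_j:\NN^j\to(0,\infty)$, $0\le j<c$, be arbitrary functions ($\phi_0$ is
a constant), and set $R_{j+1}=r_a(\phi_j(R_1,\dots,R_j))$. Then there are
$A$ and $a$ as in (a), with $A$ a convolution operator, such that every $b$
dominating $A^{-1}$ satisfies $\|b\|_1>\phi_{c-1}(R_1,\dots,R_{c-1})$.
\end{thm}

The effect of the iteration is best seen for specific rates of decay. Given
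an increasing function $w\ge1$, let $\|A\|_w$ be the least value of
$\sum_g a(g)w(|g|)$ over all $a$ dominating $A$. The optimal bound for the
inverse is
\[
 \Lambda_w(\kappa)=\sup\{\|A^{-1}\|_w:\ \|A\|_w\le1,\ \|A^{-1}\|\le\kappa\}.
\]
We write $\exp_m$ and $\log_m$ for the $m$-fold iterates of $\exp$ and $\log$.

\begin{thm}\label{rates}
Let $G$, $D$, and $c$ be as above.

(a) If $w(r)=1+\log(1+r)$, then for some $C$ and all large $\kappa$
\[
 \exp_c(\kappa/C)\le\Lambda_w(\kappa)\le\exp_c(C\kappa).
\]

(b) If $w(r)=(1+r)^s$ with $s>0$, then the best exponent
\[
 \theta(s)=\limsup_{\kappa\to\infty}\frac{\log\Lambda_w(\kappa)}{\log\kappa}
\]
is finite. It satisfies $\theta(s)\asymp s^{-c}$ for $0<s\le1$, and
$\theta(s)=D+s+1$ for $s\ge D+1$.

(c) If $G$ is the discrete Heisenberg group with abelianization $\ZZ^d$, so
that $d$ is even and $D=d+2$, then
\[
 \theta(s)=\begin{cases}
 D+1+\max(s,d+1), & s\ge1,\\[2pt]
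 2+\dfrac1s\Big(D+d\sum_{i\ge0}(1-si)_+\Big), & 0<s\le1 .
 \end{cases}
\]
\end{thm}

We will treat all concave weights, and we will give a variational formula
for $\theta(s)$ on every group of polynomial growth. We also extend the
count of iterations in Theorem~\ref{main} to all FC-hypercentral groups,
where $c$ is replaced by an ordinal.

The upper bounds descend along a central series. For this we use the coset
norms and the product estimate of Jaur\'e~\cite{Ja}, together with the
Combes--Thomas estimate for band matrices. The lower bounds are the main
novelty. Omland~\cite{Om} enlarges an inverse on a group with infinite
conjugacy classes by adding one group element in general position, a
switching element in the sense of~\cite{FHTV}. In a nilpotent group the
center prevents the existence of such elements. Our key step is to add $k$
elements at once, each with mass $\delta/k$, so that a product determines
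both the order of these elements and the intermediate factors modulo the
center. The $k!$ orders compensate for the factor $k^{-k}$. In this way an
inverse of norm $\Gamma$ modulo the center yields an inverse of norm at
least $(\delta\Gamma/3)^k$ on the group, and the construction can be
repeated at every step of the central series.

Section~2 contains the upper estimates and the proof of
Theorem~\ref{main}(a). In Section~3 we construct convolution operators with
large inverses. In Section~4 we count the iterations on FC-hypercentral
groups and deduce Theorem~\ref{main}(b). Sections~5 and~6 deal with weighted
algebras and prove Theorem~\ref{rates}.

\section{Convolution-Dominated Operators and Normal Subgroups}

Let $G$ be a discrete group with identity $e$. We identify a bounded
operator $A$ on $\ell^2(G)$ with its matrix. For $S\subseteq G$ let $A_S$ be
the matrix with entries $A(x,y)1_S(xy^{-1})$. We say that $A$ is
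\emph{carried by} $S$ if $A=A_S$. A product of operators carried by $S$ and
$S'$ is carried by $SS'$. The operator norm of the side-diagonal
$A_g=A_{\{g\}}$ is the supremum of the moduli of its entries. Thus $A$ is
convolution-dominated if and only if
\[
 \|A\|_1=\sum_{g\in G}\|A_g\|<\infty ,
\]
and $g\mapsto\|A_g\|$ is the least function dominating $A$.

Let $N$ be a normal subgroup. For $q\in G/N$ we have
$A_q=\sum_{p\in G/N}P_{qp}AP_p$, where $P_p$ is the projection onto
$\ell^2(p)$. Hence $\|A_q\|\le\|A\|$. As in~\cite{Ja}, we set
\[
 \|A\|_{G/N}=\sum_{q\in G/N}\|A_q\|\in[0,\infty].
\]
If this is finite, then $A=\sum_qA_q$ converges in norm. It follows that
$\|\cdot\|_{G/N}$ is submultiplicative and that
$\|A\|\le\|A\|_{G/N}\le\|A\|_1$. Moreover,
\begin{equation}\label{cosets}
 \|A\|_{G/N}\le m\|A\|\quad\text{if $A$ is carried by $m$ cosets of $N$.}
\end{equation}

Our goal is to pass from $N$ to a smaller normal subgroup $N'$. Fix a finite
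set $S\ni e$. Let $E$ be the set of all conjugates of elements of
$S^{-1}S\cap N$, and let $m(n)$ be the number of cosets of $N'$ that meet
$E^n$. For an operator $X$ put
\[
 [X]=\inf\{\|Y\|_{G/N}+\|X-Y\|_1:\ Y\text{ is carried by }S\}.
\]
The next lemma is a form of~\cite[Proposition~5.1]{Ja}.

\begin{lem}\label{product}
If $m(n)$ and all $[X_i]$ are finite, then
$\|X_1\cdots X_n\|_{G/N'}\le m(n)\,[X_1]\cdots[X_n]$.
\end{lem}

\begin{proof}
Choose $Y_i$ carried by $S$ with $\|X_i-Y_i\|_1<\infty$, and split $X_i$ into
the pieces $(Y_i)_q$, $q\in G/N$, and $(X_i-Y_i)_g$, $g\in G$. Each piece is
carried by a translate $gE$. Since $E$ is invariant under conjugation, a
product of $n$ pieces is carried by a translate of $E^n$. Now apply
\eqref{cosets} to each such product and sum.
\end{proof}

In the next two statements $|\cdot|$ is the word length with respect to any
finite symmetric subset of $G$. It is $\infty$ outside the subgroup
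generated by this subset. The first statement is proved by the method of
Combes and Thomas~\cite{CT}.

\begin{lem}\label{decay}
Assume that $A$ is carried by $B_\rho$, that $\|A^{-1}\|\le2M$, and that
$\sum_{g\in B_\rho}|g|\,\|A_g\|\le\rho/(8M)$. Then
$\|(A^{-1})_g\|\le4M\exp(-|g|/\rho)$ for all $g$.
\end{lem}

\begin{proof}
Fix $y\in G$ and $n\in\NN$. Let $\Delta$ be the operator of multiplication
by $x\mapsto\exp(\min(|xy^{-1}|,n)/\rho)$. Then
\[
 \|\Delta A\Delta^{-1}-A\|\le\sum_{g\in B_\rho}\|A_g\|\big(\exp(|g|/\rho)-1\big)
 \le\frac1{4M},
\]
and so $\|\Delta A^{-1}\Delta^{-1}\|\le4M$. Take the entry at $(x,y)$ and let
$n\to\infty$.
\end{proof}

\begin{prop}\label{descent}
Assume that $\|A\|_1\le1$, $\|A^{-1}\|_{G/N}\le M$, and
$\|A-A_F\|_1\le1/(8M)$, where $F\subseteq B_R$ and $R\ge1$. Set $\rho=8MR$,
and assume that the finite set $S$ satisfies
\begin{equation}\label{S}
 \sum_{g\notin S}\exp(-|g|/\rho)\le\frac1{4M}.
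\end{equation}
Then
\[
 \|A^{-1}\|_{G/N'}\le4M\sum_{k\ge0}2^{-k}m(2k+1).
\]
\end{prop}

\begin{proof}
Note that $M\ge1$, and put $T=A-A_F$. The Neumann series shows that $A_F$ is
invertible and $\|A_F^{-1}\|_{G/N}\le2M$. By Lemma~\ref{decay} and \eqref{S}
we have $\|A_F^{-1}-(A_F^{-1})_S\|_1\le1$. Therefore
$[A_F^{-1}]\le2M+2\le4M$, while $[T]\le1/(8M)$. It remains to apply
Lemma~\ref{product} to the terms of the norm convergent series
$A^{-1}=\sum_k(-A_F^{-1}T)^kA_F^{-1}$.
\end{proof}

For a group $G$ as in Theorem~\ref{main} we use the following notation
throughout. We fix a torsion-free nilpotent normal subgroup $H$ of finite
index and class $c$, with upper central series
$\{e\}=Z_0\subset Z_1\subset\dots\subset Z_c=H$. The $Z_j$ are normal in $G$.
Each $H/Z_j$ is torsion-free, and roots in it are unique;
see~\cite[Chapter~5]{Rob}. Consequently an element of $H/Z_j$ with a finite
conjugacy class is central.

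\begin{proof}[Proof of Theorem~\ref{main}(a)]
We show by induction that $\|A^{-1}\|_{G/Z_{c-j}}\le t_j/8$. For $j=0$ this
follows from \eqref{cosets} if $C\ge8[G:H]$.

For the induction step, apply Proposition~\ref{descent} with $N=Z_{c-j}$,
$N'=Z_{c-j-1}$, $M=t_j/8$, $R=r_a(t_j)$, and $F=B_R$. Then
$\rho=t_jr_a(t_j)\ge8M$. Since $\sum_g\exp(-|g|/(2\rho))=O(\rho^D)$,
condition \eqref{S} holds for $S=B_{C'\rho^2}$ with a suitable constant $C'$.
The group $H$ centralizes $N/N'$. Hence, modulo $N'$, every conjugate of
$x\in N$ is a conjugate of $x$ by an element of a fixed transversal of $H$.
Thus $E\subseteq B_{C''\rho^2}N'$ and $m(n)=O(n^D\rho^{2D})$. We obtain
$\|A^{-1}\|_{G/N'}=O(\rho^{2D+1})$, with constants depending only on $G$ and
its word length. This is at most $t_{j+1}/8$ if $C$ is large enough.

The case $j=c$ is the assertion, with $b(g)=\|(A^{-1})_g\|$.
\end{proof}

\section{Convolution Operators with Large Inverses}

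In this section $G$ is a group whose finitely generated subgroups have
polynomial growth. We write convolution as a product, with unit
$1=\delta_e$, and we denote by $\|u\|_*$ the norm of convolution by $u$ on
$\ell^2(G)$. This norm does not change when $G$ is enlarged. If $u$ is
supported in a finite set $S$, then
\begin{equation}\label{powers}
 \|u^n\|_1\le\#(S^n)\,\|u\|_*^n .
\end{equation}
Hence $(1-u)^{-1}\in\ell^1(G)$ if in addition $\|u\|_*<1$. For a normal
subgroup $N$, let $\pi_N:\ell^1(G)\to\ell^1(G/N)$ be the contractive
homomorphism given by summation over cosets, and set
\[
 \Gamma_N(u)=\|\pi_N((1-u)^{-1})\|_1 .
\]
This quantity increases when $N$ decreases.

\begin{lem}\label{polar}
Let $u,v_1,\dots,v_k$ be finitely supported, let
$\|u\|_*+\sum_j\|v_j\|_*<1$, and put $h=(1-u)^{-1}$. Then there are complex
numbers $z_j$ of modulus one such that
\[
 \Gamma_N\Big(u+\sum_jz_jv_j\Big)\ge
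 \Big\|\pi_N\Big(\sum_{\sigma}hv_{\sigma(1)}h\cdots v_{\sigma(k)}h\Big)\Big\|_1,
\]
where $\sigma$ runs over the permutations of $\{1,\dots,k\}$.
\end{lem}

\begin{proof}
By \eqref{powers}, $z\mapsto(1-u-\sum z_jv_j)^{-1}$ is a holomorphic
$\ell^1(G)$-valued function near the closed unit polydisc. For small $z$ it
equals $\sum_nh(\sum_jz_jv_jh)^n$. So the sum over $\sigma$ is its Taylor
coefficient at $z_1\cdots z_k$, and Cauchy's estimate applies.
\end{proof}

The first construction needs only commuting elements. It is based on the
Rudin--Shapiro recursion~\cite{Rud}.

\begin{prop}\label{start}
Assume that the images of $g_1,\dots,g_{9n}\in G$ in $G/N$ commute, and that
the $2^{9n}$ products of subfamilies of these images are distinct. Then there
is a function $u$, supported on products of subfamilies of the $g_i$, with
\[
 \|u\|_1\le8,\qquad\|u\|_*\le1/2,\qquad\Gamma_N(u)\ge2^n .
\]
\end{prop}

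\begin{proof}
Set $P_0=Q_0=1$ and
\[
 P_i=P_{i-1}+\delta_{g_i}Q_{i-1},\qquad Q_i=P_{i-1}-\delta_{g_i}Q_{i-1}.
\]
Then $P_i^*P_i+Q_i^*Q_i=2^{i+1}$, so $\|P_9\|_*\le32$. Also, $P_9$ is a signed
sum of $512$ point masses, one for each subfamily of $g_1,\dots,g_9$. Let
$v_1=P_9/(64n)$, and define $v_2,\dots,v_n$ in the same way from the following
blocks of nine elements. Then $\sum\|v_j\|_*\le1/2$ and $\sum\|v_j\|_1=8$. The
$\pi_N(v_j)$ commute, and their product has norm $(8/n)^n$.
Lemma~\ref{polar}, applied with $h=1$, gives $u=\sum z_jv_j$ with
$\Gamma_N(u)\ge n!\,(8/n)^n\ge(8/3)^n$.
\end{proof}

The second construction uses non-commutativity. Recall that the FC-center
$\FC(K)$ of a group $K$ consists of the elements with a finite conjugacy
class.

\begin{lem}\label{separate}
Let $K$ be a group in which $N=\FC(K)$ has infinite index. Let
$X\subseteq K$ be finite and non-empty, and let $k\in\NN$. Then there are
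$g_1,\dots,g_k\in K$ such that every equality
\[
 x_0g_{\sigma(1)}x_1\cdots g_{\sigma(k)}x_k
 =x_0'g_{\sigma'(1)}x_1'\cdots g_{\sigma'(k)}x_k',
\]
with $x_i,x_i'\in X$ and permutations $\sigma,\sigma'$, implies
$\sigma=\sigma'$ and $x_iN=x_i'N$ for all $i$.

If $K$ is finitely generated, torsion-free, and nilpotent, then the $g_j$ can
be chosen of length at most $(2k\,\#X)^{Ck}$, where $C$ depends only on $K$
and its word length.
\end{lem}

\begin{proof}
Consider the formal words $W=x_0\xi_{\sigma(1)}x_1\cdots\xi_{\sigma(k)}x_k$ in
the variables $\xi_1,\dots,\xi_k$, with coefficients in $X$. Let $W_j$ be
obtained from $W$ by deleting $\xi_{j+1},\dots,\xi_k$ and multiplying adjacent
coefficients. Call two words \emph{congruent} if their variables occur in the
same order and corresponding coefficients agree modulo $N$. We choose
$g_1,g_2,\dots$ successively so that the following holds.
\begin{itemize}
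\item[$(*_j)$] If $W_j$ and $W'_j$ have the same value at $(g_1,\dots,g_j)$,
then they are congruent.
\end{itemize}
The statement $(*_0)$ is trivial, and $(*_k)$ is the assertion.

Suppose that $g_1,\dots,g_{j-1}$ have been chosen. For a pair $W,W'$, let $p$
and $q$ be the values of the parts of $W_j$ to the left and to the right of
$\xi_j$. Define $p',q'$ likewise, and put $n=p'^{-1}p$. The words $W_j$ and
$W_j'$ have the same value at $\xi_j=g$ if and only if
\begin{equation}\label{conj}
 g^{-1}ng=q'q^{-1}.
\end{equation}
We impose three conditions on $g_j$:
\begin{itemize}
\item[(i)] for every pair with $n\in N$, it commutes with $n$;
\item[(ii)] for every pair with $n\notin N$, it does not solve \eqref{conj};
\item[(iii)] modulo $N$, it is not a product of at most $3k+2$ elements of
$X\cup\{g_1,\dots,g_{j-1}\}$ and their inverses.
\end{itemize}
Condition (i) defines a subgroup of finite index. The solutions of
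\eqref{conj}, if there are any, form a coset of the centralizer of $n$. So
(ii) and (iii) exclude at most
\begin{equation}\label{count}
 \big(k!\,(\#X)^{k+1}\big)^2+(2k+2\,\#X)^{3k+2}\le(2k\,\#X)^{11k}
\end{equation}
cosets of subgroups of infinite index. By Neumann's lemma~\cite{Neu}, no
group is a finite union of cosets of subgroups of infinite index. Applied to
the subgroup in (i), this shows that $g_j$ exists.

To check $(*_j)$, assume that $g_j$ solves \eqref{conj}. By (ii) we have
$p\equiv p'$ modulo $N$, and then (i) gives $pq=p'q'$. By $(*_{j-1})$ the words
$W_{j-1}$ and $W'_{j-1}$ are congruent. Suppose that $p$ and $p'$ involve
different numbers of variables. Cancel their common initial part in the
congruence $p\equiv p'$. What remains is a relation modulo $N$ that contains
some of $g_1,\dots,g_{j-1}$, each of them once, and at most $2k+2$ factors from
$X$. Solving it for the $g_i$ of largest index contradicts condition (iii) for
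$g_i$. Hence $\xi_j$ has the same position in $W_j$ and $W'_j$. Now
$p\equiv p'$ shows that the coefficients immediately to the left of $\xi_j$
agree modulo $N$. Since $W_{j-1}$ and $W_{j-1}'$ are congruent, so do the
coefficients immediately to the right. This proves $(*_j)$.

In the nilpotent case $N$ is the center, and (i) is void. Let $L$ be a
subgroup of infinite index, and let $B_r$, $r\in\NN$, denote the balls of $K$.
Then $B_r$ meets at least $r$ left cosets of $L$, so that
$r\,\#(B_{2r}\cap L)\le\#B_{3r}\le C'\#B_r$. Every coset of $L$ therefore
contains at most $C'\#B_r/r$ points of $B_r$. So $g_j$ can be found in $B_r$ as
soon as $r$ exceeds $C'$ times the number in \eqref{count}.
\end{proof}

\begin{prop}\label{amplify}
Let $N'\subseteq N$ be normal subgroups of infinite index in $G$, with
$N/N'=\FC(G/N')$. Let $u$ be finitely supported and $\delta>0$, and assume that
$\|u\|_*+\delta\le3/4$ and $\Gamma_N(u)\ge2$. Then for every $k\in\NN$ there is
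a finitely supported $v$ with
\[
 \|v\|_1\le\delta,\qquad \Gamma_{N'}(u+v)\ge\big(\delta\,\Gamma_N(u)/3\big)^k .
\]
If the group is the subgroup $H$ of Section~2, $N'$ is one of the $Z_j$, and
$\supp u\subseteq B_R$ with $R\ge2$, then we can arrange that $v$ is supported
in the ball of radius $(kR)^{C_1k}$. Here $C_1\ge2$ is independent of
$u,\delta,k,R$.
\end{prop}

\begin{proof}
Put $h=(1-u)^{-1}$ and $\Gamma=\Gamma_N(u)$. Choose a finite set $X$ such that
$h_0=h1_X$ satisfies
\begin{equation}\label{trunc}
 (k+1)\,\|h\|_1^k\,\|h-h_0\|_1\le1/2 .
\end{equation}
Apply Lemma~\ref{separate} to the image of $X$ in $G/N'$, and lift the resulting
elements to $g_1,\dots,g_k\in G$. For $f\in\ell^1(G)$ write
\[
 \Sigma(f)=\pi_{N'}\Big(\sum_\sigma
 f\delta_{g_{\sigma(1)}}f\cdots\delta_{g_{\sigma(k)}}f\Big).
\]
Split each factor $h_0$ in $\Sigma(h_0)$ along the cosets of $N$. This gives one
term for each $\sigma$ and each $(q_0,\dots,q_k)\in(G/N)^{k+1}$. By the choice of
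the $g_j$, these terms have disjoint supports. The values of one term add up to
$\prod_i(\pi_Nh_0)(q_i)$. Hence
\[
 \|\Sigma(h_0)\|_1\ge k!\,\|\pi_Nh_0\|_1^{k+1}.
\]
By \eqref{trunc} we have $\|\Sigma(h)-\Sigma(h_0)\|_1\le k!/2$ and
$\|\pi_Nh_0\|_1^{k+1}\ge\Gamma^{k+1}-1/2$. Thus
$\|\Sigma(h)\|_1\ge k!\,(\Gamma^{k+1}-1)\ge k!\,\Gamma^k$. The first assertion
follows from Lemma~\ref{polar} with $v_j=(\delta/k)\delta_{g_j}$, because
$k!\ge(k/3)^k$.

In the second situation, \eqref{powers} gives $\|u^n\|_1\le R^C(4/5)^n$. So
\eqref{trunc} holds for $X=H\cap B_{C'kR^2}$, a set with at most $(kR)^{C''}$
elements. Now use the length estimate in Lemma~\ref{separate}.
\end{proof}

\section{The Depth of Inversion}

We now make precise how much information on the tails of a matrix is needed to
bound its inverse. For a family $\cF$ of invertible convolution-dominated
operators, a finite set $F\subseteq G$, and $\delta>0$, let
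\[
 \cF[F,\delta]=\{A\in\cF:\ \|A-A_F\|_1\le\delta\}.
\]

\begin{defi}\label{depthdef}
The family $\cF$ is \emph{controlled} if the norms $\|A^{-1}\|_1$, $A\in\cF$,
are bounded. By recursion on the ordinal $\alpha$, we say that $\cF$ has
\emph{depth at most $\alpha$} if it is controlled, or if there is a $\delta>0$
such that, for every finite $F$, the family $\cF[F,\delta]$ has depth at most
$\beta$ for some $\beta<\alpha$. The least such $\alpha$ is the \emph{depth} of
$\cF$.
\end{defi}

Thus depth at most $n$ means that $n$ successive questions of the form
``outside which finite set is the tail at most $\delta$?'' lead to a bound for
the inverse. The depth does not increase when we pass to a subfamily. In
particular, the number $\delta$ in the definition may always be decreased.
Multiplying all operators by a fixed non-zero scalar does not change the depth.

The upper FC-central series of $G$ is defined by $G_0=\{e\}$ and
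$G_{\alpha+1}/G_\alpha=\FC(G/G_\alpha)$, with unions at limit ordinals. The
group is FC-hypercentral if this series reaches $G$. By a theorem of
McLain~\cite{McL}, the finitely generated subgroups of such a group are
virtually nilpotent, so Section~3 applies. On all other discrete groups
Wiener's Lemma fails~\cite{Om}.

\begin{thm}\label{depth}
Let $G$ be an FC-hypercentral group, and let $\alpha$ be the least ordinal for
which $G_\alpha$ has finite index. Then for every $\kappa\ge40$ the family
\[
 \cF_\kappa=\{A:\ \|A\|_1\le1,\ \|A^{-1}\|\le\kappa\}
\]
has depth exactly $\alpha$. The same holds for the family of convolution
operators in $\cF_\kappa$.
\end{thm}

\begin{proof}
\emph{Upper bound.} We show by induction on $\beta$ that a family
$\cF\subseteq\cF_\kappa$ has depth at most $\beta$ if
$\|A^{-1}\|_{G/G_\beta}\le M$ for some $M$ and all $A\in\cF$. By
\eqref{cosets} this applies to $\cF_\kappa$ with $\beta=\alpha$.

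The case $\beta=0$ is trivial. For $\beta>0$ put $\delta=1/(8M)$, and let $F$ be
finite. Use the word length defined by $F\cup F^{-1}$, and take $R=1$ in
Proposition~\ref{descent}. Since $F$ generates a group of polynomial growth,
there is a finite set $S\ni e$ satisfying \eqref{S}. The finite set
$S^{-1}S\cap G_\beta$ lies in $G_{\gamma+1}$ for some $\gamma<\beta$. With
$N=G_\beta$ and $N'=G_\gamma$, the set $E$ is then finite modulo $N'$, and so
$m(n)$ grows at most polynomially. By Proposition~\ref{descent},
$\|A^{-1}\|_{G/G_\gamma}$ is bounded on $\cF[F,\delta]$. Hence this family has
depth at most $\gamma$.

\emph{Lower bound.} We identify functions with convolution operators. Let $u$
be finitely supported and $\|u\|_*+\delta\le3/4$. Let $\cB(u,\delta)$ be the
family of all $1-u-v$, where $v$ is finitely supported and $\|v\|_1\le\delta$.
We claim that, for $\beta<\alpha$,
\begin{equation}\label{claim}
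 \delta\,\Gamma_{G_\beta}(u)\ge12\quad\Longrightarrow\quad
 \cB(u,\delta)\text{ has depth at least }\beta .
\end{equation}
We argue by induction on $\beta$. Suppose that the depth is $\gamma<\beta$. Then
$\Gamma_{G_{\gamma+1}}(u)\ge\Gamma_{G_\beta}(u)\ge12/\delta$. For every $k$,
Proposition~\ref{amplify} gives a function $v$ with $\|v\|_1\le\delta/2$ and
$\Gamma_{G_\gamma}(u+v)\ge2^k$. In particular, $\cB(u,\delta)$ is not
controlled. So there is a $\delta'\le\delta/2$ such that all the families
$\cB(u,\delta)[F,\delta']$ have depth less than $\gamma$. Choose $k$ with
$2^k\delta'\ge12$, and let $F=\supp(1-u-v)$. Then $\cB(u,\delta)[F,\delta']$
contains $\cB(u+v,\delta')$, which has depth at least $\gamma$ by the induction
hypothesis. This contradiction proves \eqref{claim}.

Let $\cK$ be the family of all $1-u$ with $u$ finitely supported,
$\|u\|_1\le9$, and $\|u\|_*\le3/4$. Then $\frac1{10}\cK\subseteq\cF_{40}$.
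Suppose that $\cK$ has depth $\gamma<\alpha$. The group $Q=G/G_\gamma$ is
infinite and FC-hypercentral. Its FC-center is infinite as well. Otherwise
every element with a finite conjugacy class modulo $\FC(Q)$ would lie in
$\FC(Q)$, and the series would stop there. We can therefore choose successively
elements of $\FC(Q)$ that commute with the earlier ones and avoid any given
finite set. Thus the hypothesis of Proposition~\ref{start} can be met for every
$n$. We obtain functions $u$ with $\|u\|_1\le8$, $\|u\|_*\le1/2$, and
$\Gamma_{G_\gamma}(u)$ arbitrarily large.

Hence $\cK$ is not controlled, and there is a $\delta\le1/4$ such that all
$\cK[F,\delta]$ have depth less than $\gamma$. Choose $u$ as above with
$\delta\,\Gamma_{G_\gamma}(u)\ge12$, and let $F=\supp(1-u)$. Then
$\cK[F,\delta]\supseteq\cB(u,\delta)$, which contradicts \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
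An element of a subgroup of finite index has a finite conjugacy class in the
subgroup if and only if it has one in the whole group. By induction it follows
that $G_j\cap H=Z_j$ for $j\le c$. Hence $\alpha=c$.

Suppose that $\|A^{-1}\|_1\le\phi_{c-1}(R_1,\dots,R_{c-1})$ for all convolution
operators $A\in\cF_\kappa$, where $a(g)=\|A_g\|$. Let $\cF$ be a family of such
operators on which $(R_1,\dots,R_j)$ takes only finitely many values, and let
$1/\delta$ be an upper bound for $\phi_j$ at these values. Then $R_{j+1}$ is
bounded on each $\cF[F,\delta]$. After $c-1$ steps we arrive at controlled
families. So the depth is at most $c-1$, contrary to Theorem~\ref{depth}.
\end{proof}

\section{Norm Control in Weighted Algebras}

From now on $G$ is as in Theorem~\ref{main}. We write $w(g)$ for $w(|g|)$, so
that $\|A\|_w=\sum_gw(g)\|A_g\|$. A standard commutator argument reduces
weighted estimates to unweighted ones.

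\begin{lem}\label{comm}
Let $w,w'\ge1$ be functions on $G$ with $w(e)=1$ and
$|w(gx)-w(x)|\le L\,w(g)w'(x)$ for all $g,x\in G$. If $\|A\|_w$ and
$\|A^{-1}\|_{w'}$ are finite, then
\[
 \|A^{-1}\|_w\le\|A^{-1}\|_1\big(1+L\|A\|_w\|A^{-1}\|_{w'}\big).
\]
\end{lem}

\begin{proof}
Let $w_n=\min(w,n)$ and $Y(x,y)=w_n(xy^{-1})A^{-1}(x,y)$. Then
\[
 (AY-I)(x,y)=\sum_zA(x,z)\big(w_n(zy^{-1})-w_n(xy^{-1})\big)A^{-1}(z,y).
\]
Hence $\|AY-I\|_1\le L\|A\|_w\|A^{-1}\|_{w'}$. Multiply by $A^{-1}$ and let
$n\to\infty$.
\end{proof}

By a \emph{concave weight} we mean a continuous, concave, strictly increasing,
unbounded function $w$ on $[0,\infty)$ with $w(0)=1$. For large $t$ we put
$R=w^{-1}(t)$ and define
\[
 \Phi_\gamma(t)=R^{\gamma},\qquad \Psi(t)=R^{(\log\log R)^{-c}} .
\]
The $c$-fold iterate of a function $\Phi$ is denoted by $\Phi^{\circ c}$.

\begin{thm}\label{concave}
Let $w$ be a concave weight, and let $C$ be the constant of
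Theorem~\ref{main}. Then for all large $\kappa$
\[
 \Psi^{\circ c}(\kappa/36)\le\Lambda_w(\kappa)\le\Phi_{8D+5}^{\circ c}(C\kappa).
\]
If $w(r)\ge(\log r)^\sigma$ for some $\sigma\in(0,1]$ and all large $r$, then
$\Psi$ may be replaced by $\Phi_\eps$, where $\eps>0$ depends on $w$ only through
$\sigma$. Both lower bounds are realized by convolution operators.
\end{thm}

\begin{proof}
\emph{Upper bound.} If $\|A\|_w\le1$ and $a(g)=\|A_g\|$, then
$r_a(t)\le w^{-1}(t)+1$. By concavity $t=O(w^{-1}(t))$. So for large $\kappa$ the
sequence in Theorem~\ref{main} satisfies $2t_{j+1}^2\le\Phi_{8D+5}(t_j)$. Since
$w$ is subadditive, Lemma~\ref{comm} applies with $L=1$ and $w'=1$. It gives
$\|A^{-1}\|_w\le2t_c^2$, and the upper bound follows.

\emph{Choice of scales.} Let $C_1$ be as in Proposition~\ref{amplify}, and set
\[
 \eta=\min\Big(\frac1{10},\frac1{4C_1}\Big),\qquad
 \eps=\frac13\Big(\frac{\eta}{1+1/\sigma}\Big)^c .
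\]
Let $\Phi=\Psi$ in the general case, and $\Phi=\Phi_\eps$ under the additional
hypothesis. We now put
\[
 t_0=\kappa/36,\quad t_j=\Phi(t_{j-1}),\quad R_j=w^{-1}(t_{j-1}),\quad
 \rho_j=\max(R_1,\dots,R_j).
\]
All these numbers tend to infinity with $\kappa$. Define
\[
 \eta_1=\eta,\qquad
 \eta_{j+1}=\eta\,\eta_j\Big(1+\frac{\log\log\rho_{j+1}}{\log\rho_j}\Big)^{-1}.
\]
We claim that for large $\kappa$
\begin{equation}\label{scales}
 \rho_j^{\eta_j}\ge t_j^3,\qquad1\le j\le c .
\end{equation}
For $\Phi=\Psi$ this follows from
$\eta_j\ge\eta^c(1+\log\log\rho_j)^{1-c}\ge3(\log\log\rho_j)^{-c}$, since
$R^{(\log\log R)^{-c}}$ is eventually increasing. For $\Phi=\Phi_\eps$ we have
$(\log R_{j+1})^\sigma\le t_j\le\rho_j$. Hence
$\log\log\rho_{j+1}\le\sigma^{-1}\log\rho_j$ and $\eta_j\ge3\eps$, which again
gives \eqref{scales}.

\emph{Construction.} We find functions $u_j$ supported in $H\cap B_{R_j}$, with
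$\|u_1\|_1\le8$, $\|u_1\|_*\le1/2$, and $\|u_{j+1}\|_1\le1/t_j$, such that
\[
 \Gamma_j:=\Gamma_{Z_{c-j}}(u_1+\dots+u_j)\ge\rho_j^{\eta_j},\qquad 1\le j\le c.
\]
We may assume that $\sum_{1\le j<c}1/t_j\le1/4$.

Fix $g\in H\setminus Z_{c-1}$. It has infinite order modulo $Z_{c-1}$. Let $n$ be
the largest integer with $2^{9n}|g|\le R_1$. Proposition~\ref{start}, applied to
$g_i=g^{2^{i-1}}$, yields $u_1$ with $\Gamma_1\ge2^n\ge R_1^{1/10}$.

Suppose that $u_1,\dots,u_j$ have been found, where $j<c$, and let
\[
 x=\frac{\log\rho_{j+1}}{C_1(\log\rho_j+\log\log\rho_{j+1})}.
\]
By the definition of $\eta_{j+1}$, it suffices to achieve
$\Gamma_{j+1}\ge\Gamma_j^{x/4}$. If $x<1$, take $u_{j+1}=0$. If $x\ge1$, then
$\rho_{j+1}>\rho_j$ and so $\rho_{j+1}=R_{j+1}$. The integer $k=\lfloor x\rfloor$
satisfies $k\le\log R_{j+1}$, and therefore $(k\rho_j)^{C_1k}\le R_{j+1}$. Apply
Proposition~\ref{amplify} in $H$, with $N=Z_{c-j}$, $N'=Z_{c-j-1}$, and
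$\delta=1/t_j$. By \eqref{scales} we have $\delta\ge\Gamma_j^{-1/3}$. We obtain
$u_{j+1}$ with
\[
 \Gamma_{j+1}\ge\big(\Gamma_j^{2/3}/3\big)^k\ge\Gamma_j^{k/2}\ge\Gamma_j^{x/4}.
\]

Finally, let $f=1-u_1-\dots-u_c$. Since $w(R_{j+1})=t_j$, we have
$\|f\|_w\le8t_0+c\le9t_0$. Moreover, $\|f^{-1}\|_*\le4$ and
$\|f^{-1}\|_1=\Gamma_c\ge t_c$. Convolution by $f/(9t_0)$ is thus admissible in
the definition of $\Lambda_w(\kappa)$, and $\Lambda_w(\kappa)\ge t_c$.
\end{proof}

\begin{cor}\label{tower}
Let $m\in\NN$ and $s>0$, and let $w$ be a concave weight with
$w(r)\asymp(\log_mr)^s$ for large $r$. Then
$\log_{mc}\Lambda_w(\kappa)\asymp\kappa^{1/s}$ as $\kappa\to\infty$.
\end{cor}

\begin{proof}
In the lower bound of Theorem~\ref{concave} use $\Phi_\eps$ if $m=1$, and $\Psi$ if
$m\ge2$. Then each function $\Phi$ that occurs satisfies
$\log_m\Phi(t)\asymp t^{1/s}$. By induction on $j$ we get
$\log_{mj}\Phi^{\circ j}(t)\asymp t^{1/s}$.
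\end{proof}

The case $m=s=1$ is Theorem~\ref{rates}(a).

\begin{cor}\label{finite}
For $0<s\le1$ we have $(\eps/s)^c\le\theta(s)\le((8D+5)/s)^c$, with $\eps>0$
independent of $s$. The exponent $\theta(s)$ is finite for all $s>0$.
\end{cor}

\begin{proof}
For $s\le1$ apply Theorem~\ref{concave} with $\sigma=1$ and
$w^{-1}(t)=t^{1/s}-1$. For $s>1$, Lemma~\ref{comm} applies to $w(g)=(1+|g|)^s$ and
$w'(g)=(1+|g|)^{s-1}$ with $L=s$. It gives $\theta(s)\le2\theta(s-1)$.
\end{proof}

\noindent\textsl{REMARK:}
For weights that do not dominate any power of the logarithm,
Theorem~\ref{concave} leaves a gap between the exponent $(\log\log R)^{-c}$ and a
constant exponent. The gap is invisible in Corollary~\ref{tower} and does not
affect the number of iterations. We do not know whether $\Psi$ can be replaced by
some $\Phi_\eps$ for every concave weight.

\section{The Exact Exponent for Polynomial Weights}

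Let $w(g)=(1+|g|)^s$ and $\tau=\min(s,1)$. For a finite set $E\subseteq G$ we write
$w(E)=\sum_{x\in E}w(x)$. For $k\ge0$ and $R\ge2$ define
\[
 J_k(R)=\sup_{g_1,\dots,g_k\in G}\ w(B_Rg_1B_R\cdots g_kB_R)
 \prod_{i=1}^k\frac{R^\tau}{(R+|g_i|)^s}.
\]
In particular, $J_0(R)=w(B_R)\asymp R^{D+s}$. The following theorem reduces the
best exponent to a counting problem in the group. In this section, implied
constants may depend on $G$, $s$, and $k$.

\begin{thm}\label{exponent}
For every $s>0$ we have
\[
 \theta(s)=1+\frac{J}{\tau},\qquad\text{where}\quad
 J=\sup_{k\ge0}\ \limsup_{R\to\infty}\frac{\log J_k(R)}{\log R}.
\]
\end{thm}

\begin{proof}
\emph{Upper bound.} Fix $0<\eps<1$, let $\kappa$ be large, and let $\|A\|_w\le1$ and
$\|A^{-1}\|\le\kappa$. Put
\[
 \rho=\kappa^{(1+2\eps)/\tau},\qquad A_0=A_{B_\rho},\qquad T=A-A_0 .
\]
Then $\|T\|\le\kappa^{-1-2\eps}$. For $|z|\le\kappa^\eps$ we therefore have
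$\|(A_0+zT)^{-1}\|\le2\kappa$ and $\|A_0+zT\|_w\le\kappa^\eps$. By
Corollary~\ref{finite} there is an $m=m(G,s)$ with
\[
 \|(A_0+zT)^{-1}\|_w\le\Lambda_w(\kappa^2)\le\kappa^m .
\]
Cauchy's estimate in the Banach algebra with norm $\|\cdot\|_w$ gives
\[
 \|A_0^{-1}(TA_0^{-1})^k\|_w\le\kappa^{m-\eps k}.
\]
So in the series $A^{-1}=\sum_k(-1)^kA_0^{-1}(TA_0^{-1})^k$, the terms with
$k>m/\eps$ contribute $O(1)$.

Now let $k\le m/\eps$. Since
$\sum_{|g|\le\rho}|g|\,\|A_g\|\le\rho^{1-\tau}\le\rho/(8\kappa)$, Lemma~\ref{decay}
applies to $A_0$ with $M=\kappa$. Put $R=\rho(\log\rho)^2$ and
$Y=(A_0^{-1})_{B_R}$. Then $\|A_0^{-1}-Y\|_w$ decays faster than every power of
$1/\kappa$. Hence $\|Y\|\le3\kappa$, and we may replace $A_0^{-1}$ by $Y$ with an
error $O(1)$. The operator $YT_{g_1}Y\cdots T_{g_k}Y$ is carried by
$B_Rg_1B_R\cdots g_kB_R$, and its entries are bounded by
$(3\kappa)^{k+1}\prod_i\|T_{g_i}\|$. Since $\kappa\le R^\tau$, we obtain
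\begin{align*}
 \|Y(TY)^k\|_w&\le(3\kappa)^{k+1}J_k(R)
 \Big(R^{-\tau}\sum_{|g|>\rho}\|A_g\|(R+|g|)^s\Big)^k\\
 &=O\big(\kappa\,J_k(R)(\log\rho)^{2sk}\big).
\end{align*}
Thus $\theta(s)\le1+(1+2\eps)J/\tau$, and we let $\eps\to0$.

\emph{Lower bound.} Let $U=B_1$ and $\mu=R^\tau$. If $s\ge1$, put
$\Omega=\emptyset$. If $s<1$, choose for each $r=2^j<R$, $j\ge0$, a maximal subset
$\Omega_r\subseteq B_{2r}$ with mutual distances greater than $r$, and let $\Omega$
be the union of these sets. Then $B_{2r}\subseteq\Omega_rB_r$, and
$\#\Omega_r=O(1)$ by the volume estimate. In both cases $\#\Omega=O(\log R)$ and
$w=O(\mu)$ on $\Omega$. Moreover, every element of $B_R$ is a product of at most
$\mu$ factors from $U$ and $O(\log R)$ factors from $\Omega$.

Fix $g_1,\dots,g_k$ and let $E=B_Rg_1B_R\cdots g_kB_R$. Put $\nu(g)=1$ for
$g\in U\cup\Omega$, and $\nu(g_i)=\mu(R+|g_i|)^{-s}\le1$ if $g_i\notin U\cup\Omega$.
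For $x\in E$, the factorizations above give a path $p_0,\dots,p_n$ in $G$ with
$p_np_0^{-1}=x$. Its steps $p_jp_{j-1}^{-1}$ lie in $U\cup\Omega$, apart from one
step $g_i$ for each $i$. Erase the loops of this path; this only deletes steps.
Since $G$ is infinite, we may translate the finitely many paths on the right so
that they become disjoint.

Let $V$ be the matrix with $V(p_j,p_{j-1})=\nu(p_jp_{j-1}^{-1})$ along the paths,
and with all other entries zero. Let $\Delta$ be the diagonal matrix whose entry
$\Delta(p)$ is $\mu^{-1/2}$ if $p$ is an endpoint of a path or of a step outside
$U$, and $1$ otherwise. Set
\[
 A=\Delta(I-V)\Delta .
\]
Then $\|A_g\|\le1$ for $g\in U$, and $\|A_g\|\le\nu(g)/\mu$ for the other steps $g$.
Hence $\|A\|_w=O(\log R)$.

The inverse of $A$ is the identity off the paths and has one block for each path.
The entries of a block are bounded by $\Delta(p)^{-1}\Delta(p')^{-1}$. So its
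Hilbert--Schmidt norm is at most $\sum_j\Delta(p_j)^{-2}=O(\mu\log R)$. Finally,
\[
 A^{-1}(p_n,p_0)\ge\mu\prod_{i=1}^k\mu(R+|g_i|)^{-s},
\]
and this entry lies on the side-diagonal $x$. We sum over $x\in E$, normalize $A$,
and take the supremum over the $g_i$. This gives
\[
 \Lambda_w\big(C'\mu(\log R)^2\big)\ge\mu J_k(R),
\]
and therefore $\theta(s)\ge1+J/\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rates}(b) and (c)]
In view of Corollary~\ref{finite}, only the explicit values remain to be proved.
The term $k=0$ contributes $D+s$ to $J$. For $k\ge1$, write the numbers $R+|g_i|$
in increasing order as $R^{\gamma_1}\le\dots\le R^{\gamma_k}$, and put
$\gamma_0=1$. If $E=B_Rg_1B_R\cdots g_kB_R$ has $O(R^{D+\beta})$ elements, then the
expression in the definition of $J_k(R)$ is $O(R^\chi)$, where
\begin{equation}\label{chi}
 \chi=D+\beta+\tau-\sum_{i=1}^{k-1}(s\gamma_i-\tau).
\end{equation}
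We may always take $\beta=kD$. For $s\ge D+1$ this gives $\chi\le2D+1\le D+s$. Hence
$J=D+s$, which proves (b).

Now let $G$ be the Heisenberg group, with central generator $\zeta$. Write $\bar g$
for the image of $g$ in $\ZZ^d$. Then
$gy=yg\,\zeta^{\langle\bar g,\bar y\rangle}$, where $\langle\cdot,\cdot\rangle$ is
the standard symplectic form. In the usual coordinates, $B_R$ is comparable to a box
with $d$ sides of length $R$ and a central side of length $R^2$. With
$y_i=x_i\cdots x_k$ we have
\begin{equation}\label{heis}
 x_0g_1x_1\cdots g_kx_k
 =y_0\,\zeta^{\sum_i\langle\bar g_i,\bar y_i\rangle}\,g_1\cdots g_k .
\end{equation}
Let the $x_i$ range over $B_R$, and let $0\le j\le k$. The element $y_0$, multiplied
by the central contributions of the $j$ shortest $g_i$, takes
$O(R^{d+1+\gamma_j})$ values. Each of the other contributions takes $O(R^d)$ values.
So we may take
\[
 \beta=\min_{0\le j\le k}\big(\gamma_j-1+d(k-j)\big)\in[0,dk].
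\]
Then $\gamma_{k-i}-1\ge(\beta-di)_+$ for $1\le i\le k$. Since $\tau\le s$,
\eqref{chi} yields
\[
 \chi\le D+\tau+\beta-s\sum_{i\ge1}(\beta-di)_+
 \le D+\tau+d\sum_{i\ge0}(1-si)_+ .
\]
The last inequality holds because the middle term, as a function of $\beta$, has
slope $1-si$ on $[di,d(i+1)]$.

To see that this bound is attained, choose an integer $m\asymp R$ such that the box
$[0,m)^d\times[0,m^2)$ lies in $B_{R/2}$. Since the symplectic form is unimodular,
there are $g_i$ with $|g_i|\asymp R^{1+di}$ and
\[
 \langle\bar g_i,y\rangle=\sum_{l=1}^dm^{1+d(i-1)+l}\,y^{(l)},
 \qquad y=(y^{(1)},\dots,y^{(d)})\in\ZZ^d .
\]
Let $y_0,\dots,y_k$ range over the box. Then all $x_i$ lie in $B_R$. By the
uniqueness of expansions in base $m$, the products \eqref{heis} take $m^{D+dk}$
different values. For large $R$ all of them have length $\asymp R^{1+dk}$. Hence
\[
 J\ge D+dk+\tau-\sum_{i=1}^{k-1}\big(s(1+di)-\tau\big).
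\]
Take $k=1$ if $s\ge1$, and $k=\lceil1/s\rceil$ if $s<1$. We conclude that
\[
 J=D+\max\Big(s,\ \tau+d\sum_{i\ge0}(1-si)_+\Big),
\]
and (c) follows from Theorem~\ref{exponent}.
\end{proof}

\noindent\textsl{REMARK:}
On $\ZZ^D$ one may take $\beta=0$ in \eqref{chi}, so that
$\theta(s)=1+(D+s)/\tau$. The group $\ZZ^4$ and the Heisenberg group with $d=2$ have
the same growth. For $s\ge1$ their exponents are $s+5$ and $\max(s+5,8)$,
respectively, and as $s\to0$ they behave like $4/s$ and $1/s^2$. For a general
nilpotent group and $s<D+1$ we have no closed expression for the number $J$.

\end{document}
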